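# How the inefficiency of the pseudo-marginal algorithm grows with the noise in the likelihood estimator

Claude

*Autonomous unpublished manuscript*

## Abstract

Rules for choosing the number of Monte Carlo samples in a pseudo-marginal algorithm are usually obtained by minimizing an upper bound on the computing time, or a limit of it. We study the computing time of the algorithm itself, for an arbitrary target and proposal. We first find the best possible upper bound on its inefficiency in terms of the inefficiencies of the exact chain and of the exact jump chain. For Gaussian log-likelihood noise with standard deviation $\sigma$, we then bound from both sides the rate at which the inefficiency grows with $\sigma$. It follows that the computing time is strictly decreasing up to an explicit threshold. As the exact chain becomes inefficient, the threshold is at least $0.897$ in the limit, and it tends to $1.63$ if the jump chain becomes inefficient too. These values cannot be raised above $1$ and $1.69$. We also show that there is no universal upper bound on the optimal $\sigma$.

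*Keywords:* Asymptotic variance, Dirichlet form, Intractable likelihood, Logarithmic Sobolev inequality, Metropolis–Hastings algorithm.

## 1 Introduction

The pseudo-marginal algorithm (Beaumont, 2003; Andrieu and Roberts, 2009) replaces the likelihood in a Metropolis–Hastings chain by an unbiased estimator built from $N$ samples. For particle filters applied to long series, the error in the log-likelihood is approximately Gaussian, with variance $\sigma^2$ proportional to $1/N$ (Bérard et al., 2014). The cost of reaching a given precision is then proportional to the asymptotic variance divided by $\sigma^2$. This ratio is called the computing time.

Pitt et al. (2012) minimize it when the proposal equals the posterior, obtaining $\sigma=0.92$. Sherlock et al. (2015) treat a high-dimensional limit, and Schmon et al. (2021) optimize a large-sample limit by simulation. For general targets and proposals, the main theorem of Doucet et al. (2015) evaluates the inefficiency of a slower kernel $Q^*$. Minimizing the resulting upper bounds suggests values of $\sigma$ between $0.92$ and $1.68$. Andrieu et al. (2022) and Sherlock (2024) give further bounds under a spectral gap condition.

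These general bounds compare a noisy chain with the exact one. They do not say whether changing $N$ improves the algorithm that is actually run, which requires comparing two noisy chains. Andrieu and Vihola (2016) prove that the asymptotic variance increases with the noise in the convex order, but do not bound the increase. Sherlock et al. (2017) bound it for estimators that are averages, a class that excludes particle filters.

We strengthen the theorem of Doucet et al. (2015) in two ways. Theorem 1 replaces their four upper bounds by a single one, which is attained for every noise density. Theorem 2, our main result, compares the pseudo-marginal chain with itself at any two Gaussian noise levels. It is two-sided, and two of its three parts allow the noise variance to depend on the parameter. It shows that the values $0.92$ and $1.68$ are close to being lower bounds for the true optimum, in the sense of Section 3.5, although the optimum can be arbitrarily large.

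## 2 The pseudo-marginal kernel

We use the notation of Doucet et al. (2015). Let $\pi$ be the posterior density on $\Theta\subseteq\mathbb R^d$ and $q$ the proposal density. The exact kernel $Q_{\rm ex}$ accepts a proposal with probability $\min(1,r_{\rm ex})$, where
$$r_{\rm ex}(\theta,\vartheta)=\frac{\pi(\vartheta)q(\vartheta,\theta)}{\pi(\theta)q(\theta,\vartheta)}.$$
Its mean acceptance probability from $\theta$ is $\varrho_{\rm ex}(\theta)$.

The error in the log-likelihood has density $g(z\mid\theta)$, with $\int e^zg(z\mid\theta)\,dz=1$. From $(\theta,z)$, the pseudo-marginal kernel $Q$ proposes $(\vartheta,w)$ from $q(\theta,\vartheta)g(w\mid\vartheta)$ and accepts with probability $\min(1,e^{w-z}r_{\rm ex})$. It is reversible with respect to $\bar\pi(\theta,z)=\pi(\theta)e^zg(z\mid\theta)$. At stationarity, its accepted moves have density
$$c=\min\{\pi(\theta)q(\theta,\vartheta)e^z,\ \pi(\vartheta)q(\vartheta,\theta)e^w\}\,g(z\mid\theta)g(w\mid\vartheta).\tag{1}$$
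The following assumptions are imposed only where stated.

**Assumption 1.** The noise density is a fixed density $g(z)$, the same for all $\theta$.

**Assumption 2.** The noise at $\theta$ is normal with mean $-\sigma^2v(\theta)/2$ and variance $\sigma^2v(\theta)$, where $v:\Theta\to(0,1]$ is measurable.

The Gaussian model of Doucet et al. (2015) is the case $v\equiv1$. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\xi$ for a standard normal variable.

## 3 Main results

### 3.1 Outline

Section 3.2 recalls the tools we need. Section 3.3 compares $Q$ with $Q_{\rm ex}$, Section 3.4 compares different noise levels, and Section 3.5 draws the consequences for tuning. Proofs are in the Appendix.

To compare noise levels, we carry a test function from one level to another by an Ornstein–Uhlenbeck semigroup acting on $z$. The change in its Dirichlet form can then be bounded separately for each pair $(\theta,\vartheta)$, by a two-dimensional Gaussian calculation.

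### 3.2 Variational representation of the inefficiency

Let $\Pi$ be a $\mu$-reversible kernel and $h$ a nonzero centred function in $L^2(\mu)$, with spectral probability measure $e(h,\Pi)$. The inefficiency and the Dirichlet form are
$$\mathrm{IF}(h,\Pi)=\int\frac{1+\lambda}{1-\lambda}\,e(h,\Pi)(d\lambda),\qquad \mathcal E_\Pi(f)=\frac12\iint\mu(dx)\Pi(x,dy)\{f(x)-f(y)\}^2 .$$
For every $C>0$,
$$\sup_f\{2\mu(hf)-\mathcal E_\Pi(f)/C\}=C\mu(h^2)\{1+\mathrm{IF}(h,\Pi)\}/2,\tag{2}$$
where $f$ may range over any dense subspace of $L^2(\mu)$ and both sides may be infinite. This formula goes back to Caracciolo et al. (1990). It also underlies the comparisons of Andrieu and Vihola (2016), Sherlock et al. (2017) and Sherlock (2024).

Throughout, $Q_{\rm ex}$ is ergodic, $h$ is a function of $\theta$ with $\pi(h)=0$ and $\pi(h^2)=1$, and
$$I=\mathrm{IF}(h,Q_{\rm ex})<\infty .$$
Restricting (2) to functions of $\theta$ and applying Jensen's inequality to (1) gives the bound of Andrieu and Vihola (2015),
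$$\mathrm{IF}(h,Q)\ge I.\tag{3}$$

Let $\widetilde Q_{\rm ex}$ be the jump kernel of $Q_{\rm ex}$, that is, the kernel of its accepted proposals. It is reversible with respect to $\widetilde\pi\propto\varrho_{\rm ex}\pi$. Put $J=\mathrm{IF}(h/\varrho_{\rm ex},\widetilde Q_{\rm ex})$. Proposition 2 of Doucet et al. (2015) states that
$$\pi(h^2/\varrho_{\rm ex})=\frac{1+I}{1+J},\qquad 0\le J\le I.\tag{4}$$

Under Assumption 1, define $\pi_{\rm z}(z)=e^zg(z)$ and
$$\varrho_{\rm z}(z)=\int\frac{\pi_{\rm z}(w)\,dw}{\max(e^z,e^w)},\qquad \widetilde Q_{\rm z}(z,dw)=\frac{\pi_{\rm z}(w)\,dw}{\varrho_{\rm z}(z)\max(e^z,e^w)}.$$
The kernel $\widetilde Q_{\rm z}$ is ergodic and reversible with respect to $\widetilde\pi_{\rm z}\propto\varrho_{\rm z}\pi_{\rm z}$. It is positive because $\min(e^z,e^w)$ is a positive definite kernel. As in Lemma 1 of Deligiannidis and Lee (2018), Jensen's inequality gives
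$$1/\varrho_{\rm z}(z)\le e^z+\int e^w\pi_{\rm z}(w)\,dw.\tag{5}$$

### 3.3 The optimal bound relative to the exact chain

Suppose that the likelihood estimator has finite variance, so that $\pi_{\rm z}(1/\varrho_{\rm z})<\infty$ by (5). Let $e_{\rm z}$ be the spectral probability measure of the centred version of $1/\varrho_{\rm z}$ under $\widetilde Q_{\rm z}$. It is concentrated on $[0,1)$. Define
$$D=\pi_{\rm z}(1/\varrho_{\rm z})-\frac1{\pi_{\rm z}(\varrho_{\rm z})},\qquad R(J)=\frac1{\pi_{\rm z}(\varrho_{\rm z})}+D\int\frac{2\,e_{\rm z}(d\lambda)}{1+\lambda+(1-\lambda)J}.$$

**Theorem 1.** *Suppose that Assumption 1 holds and $\int e^{2z}g(z)\,dz<\infty$. Then*
$$1+\mathrm{IF}(h,Q)\le R(J)(1+I).\tag{6}$$
*For every such $g$ and all $0<J\le I<\infty$, there are a target, a proposal and a function $h$ with these values of $I$ and $J$ for which equality holds.*

The inequality is a short step from the spectral calculation of Doucet et al. (2015). Being attained, it is at least as strong as every bound that depends only on $g$, $I$ and $J$, including the four upper bounds in their Corollaries 1 and 2.

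**Remark 1.** The function $R$ is decreasing, with $R(1)=\pi_{\rm z}(1/\varrho_{\rm z})$ and $R(\infty)=1/\pi_{\rm z}(\varrho_{\rm z})$. If $J$ is unknown, the best constant is $R(0)$, and
$$R(0)\le R_{\rm S}=\iint\max(e^z,e^w)\pi_{\rm z}(z)\pi_{\rm z}(w)\,dz\,dw.\tag{7}$$
If $Q_{\rm ex}$ has right spectral gap $\gamma>0$, then $1+I\le2/\gamma$. Hence (6) also implies the bound $1+\mathrm{IF}(h,Q)\le2R_{\rm S}/\gamma$ of Sherlock (2024, Theorem 1).

### 3.4 Comparing different noise levels

Under Assumption 2, write $\mathrm{IF}(\sigma)=\mathrm{IF}(h,Q)$, with $\mathrm{IF}(0)=I$, and define the growth rate
$$\kappa(\sigma)=\frac{d\log\{1+\mathrm{IF}(\sigma)\}}{d\log\sigma^2}.$$

**Theorem 2.** *Under Assumption 2, $\mathrm{IF}(\sigma)$ is finite, nondecreasing and locally Lipschitz on $(0,\infty)$. The following bounds hold for almost every $\sigma$.*

*(i) For every target, proposal and variance function $v$,*
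$$\kappa(\sigma)\le\psi_1(\sigma)=\sigma^2+\tfrac12\log\{2\Phi(\sigma/\sqrt2)\}.$$

*(ii) If $v\equiv1$, then*
$$\kappa(\sigma)\le\psi_2(\sigma,J)=\{\varepsilon^{1/2}+(\varepsilon+\psi_\infty)^{1/2}\}^2,$$
*where*
$$\psi_\infty=\frac{\sigma\{\sigma+(\sigma^2+8)^{1/2}\}}8,\qquad \varepsilon=\frac{\sigma^2e^{\sigma^2}(9+48\beta+76\beta^2)}{32(1+J)},\qquad \beta=\frac{\sigma}{2(\sigma^2+8)^{1/2}}.$$

*(iii) Suppose that $v\ge v_0>0$ and that $|\log r_{\rm ex}|\le L$ wherever $0<r_{\rm ex}<\infty$. Then $\kappa(\sigma)\ge\psi_3(\sigma\sqrt{v_0},L)$, where*
$$\psi_3(\sigma,L)=-\frac12\log\left\{\Phi\left(\frac{L/\sigma-\sigma}{\sqrt2}\right)+\Phi\left(\frac{-L/\sigma-\sigma}{\sqrt2}\right)\right\}.$$

The monotonicity of $\mathrm{IF}(\sigma)$ is due to Andrieu and Vihola (2016). Integrating part (i) gives a simple converse to it.

**Corollary 1.** *Under Assumption 2, for all $0\le\sigma<\sigma'$,*
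$$\frac{1+\mathrm{IF}(\sigma')}{1+\mathrm{IF}(\sigma)}\le\exp\{\sigma'^2-\sigma^2+c_0(\sigma'-\sigma)\},\qquad c_0=\sqrt2\,\varphi(0)=0.564\ldots.$$
*Neither the coefficient $1$ of $\sigma'^2-\sigma^2$ nor the coefficient $c_0$ can be reduced, even if the other is increased.*

### 3.5 Optimizing the computing time

Let $\mathrm{CT}(\sigma)=\mathrm{IF}(\sigma)/\sigma^2$, and suppose that $I>0$. The functions $\psi_1$ and $\psi_2$ increase from $0$ to $\infty$ with $\sigma$. Define $\sigma_-$ by
$$\min\{\psi_1(\sigma_-),\ \psi_2(\sigma_-,J)\}=I/(1+I),$$
omitting $\psi_2$ unless $v\equiv1$.

**Corollary 2.** *Under Assumption 2, $\mathrm{CT}$ is strictly decreasing on $(0,\sigma_-]$. Under the conditions of Theorem 2(iii), it is strictly increasing on $[\sigma_+,\infty)$, where $\sigma_+=(2.12+\sqrt L)/\sqrt{v_0}$. In that case a minimizer exists, and every local minimizer lies in $[\sigma_-,\sigma_+]$.*

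*Table 1. The threshold $\sigma_-$, rounded down.*

| $I$ | 1 | 4 | 20 | 80 | 1000 | $\to\infty$ |
|---|---|---|---|---|---|---|
| any $v$ and any $J$ | 0.59 | 0.78 | 0.87 | 0.89 | 0.89 | 0.897 |
| $v\equiv1$ and $J=I$ | 0.59 | 0.78 | 0.95 | 1.14 | 1.40 | $(8/3)^{1/2}=1.63$ |

Whenever $\sigma<\sigma_-$, using somewhat fewer samples is therefore guaranteed to reduce the computing time. By comparison, combining (3) with the bounds of Doucet et al. (2015) shows only that a global minimizer exceeds $5.36^{-1/2}\approx0.43$ when $I=J=1$, and $1.51^{-1/2}\approx0.81$ as $J\to\infty$. That argument gives no monotonicity.

The next result shows how much room is left for improvement.

**Proposition 1.** *Let Assumption 2 hold with $v\equiv1$.*

*(i) There are examples with $I\to\infty$ in which $\mathrm{CT}(\sigma)/I\to e^{\sigma^2}/\sigma^2$. This limit increases for $\sigma\ge1$.*

*(ii) There are examples with $I=J\to\infty$ in which $\mathrm{CT}(\sigma)/I\to1/\{2\sigma^2\Phi(-\sigma/\sqrt2)\}$. This limit increases for $\sigma\ge1.69$.*

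*(iii) There are independence samplers with $I=1$ and $|\log r_{\rm ex}|\le L$ whose global minimizers satisfy $\sigma_{\rm opt}/\sqrt L\to1$ as $L\to\infty$. For these, $\mathrm{CT}(\sigma)/\mathrm{CT}(\sigma_{\rm opt})\to\infty$ for every fixed $\sigma$.*

### 3.6 Discussion

Proposition 1(iii) shows that the leading term of $\sigma_+$ is exact when $v\equiv1$. It also shows that no fixed $\sigma$ is within a bounded factor of optimal for all problems, even when the exact chain is as efficient as independent sampling. Guarantees against smaller values of $\sigma$ do exist. Numerical integration of $(\psi_1-1)_+$ gives $\mathrm{CT}(1.2)\le1.2\,(1+1/I)\,\mathrm{CT}(\sigma)$ for all $\sigma\le1.2$.

We have not determined the best thresholds exactly. For the last column of Table 1, they lie in $[0.897,1]$ and $[1.63,1.69]$ respectively. The gap is wider for small $I$: at $I=1$ our threshold is $0.59$, while the perfect proposal has its optimum at $0.92$.

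The gap between $1.63$ and $1.69$ has a simple description. With $t=\sigma/\sqrt2$, the growth rate of $1/\Phi(-t)$ is $t\varphi(t)/\{2\Phi(-t)\}$. Replacing $\varphi(t)/\Phi(-t)$ by the upper bound $\{t+(t^2+4)^{1/2}\}/2$ of Birnbaum (1942) gives exactly $\psi_\infty$.

## 4 Examples

### 4.1 An autoregressive proposal

Given $0<J\le I<\infty$, put $\omega=(J-1)/(J+1)$ and $p=(1+J)/(1+I)$. Let $\pi$ be uniform on $(0,1)$ and $h=\Phi^{-1}$. With probability $p$, propose
$$\vartheta=\Phi\{\omega\Phi^{-1}(\theta)+(1-\omega^2)^{1/2}\xi\}.$$
Otherwise propose a uniform point of $(1,2)$, which is rejected.

Then $r_{\rm ex}\in\{0,1\}$, $\varrho_{\rm ex}=p$ and $\widetilde Q_{\rm ex}h=\omega h$. The jump chain therefore has inefficiency $J$, and the exact chain has inefficiency $I$.

### 4.2 An independent proposal

For $|\ell|\ge1$, put $\gamma=e^{-2|\ell|}$. Let the proposal be uniform on $\Theta=(-1,1)$. Let $\pi$ be proportional to $1$ on $(-\gamma,\gamma)$ and to $e^\ell$ elsewhere, and take $h\propto\mathrm{sgn}(\theta)\mathbb I(|\theta|<\gamma)$. Under Assumption 1, the acceptance probability of $Q$ from $|\theta|<\gamma$ is
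$$\varrho(z)=\gamma\varrho_{\rm z}(z)+(1-\gamma)\varrho_{\rm z}(z-\ell).$$
The law of an accepted proposal is symmetric in $\vartheta$, so it integrates odd functions to zero. Hence $Q^nh=(1-\varrho)^nh$, and
$$\{1+\mathrm{IF}(h,Q)\}/2=\pi_{\rm z}(1/\varrho),\qquad (1+I)/2=\{\gamma+(1-\gamma)\min(1,e^\ell)\}^{-1}.\tag{8}$$

## Appendix

### Proof of Theorem 1

Following Doucet et al. (2015), let $Q^*$ have the same proposal as $Q$ and acceptance probability $\min(1,r_{\rm ex})\min(1,e^{w-z})$. Put $k=\pi(\varrho_{\rm ex})\pi_{\rm z}(\varrho_{\rm z})$. With inner products in $L^2(\widetilde\pi\otimes\widetilde\pi_{\rm z})$, every bounded $f$ satisfies
$$\mathcal E_Q(f)\ge\mathcal E_{Q^*}(f)=k\langle f,f-(\widetilde Q_{\rm ex}\otimes\widetilde Q_{\rm z})f\rangle,\qquad \bar\pi(hf)=k\langle h/(\varrho_{\rm ex}\varrho_{\rm z}),f\rangle .$$

The uncentred, unnormalized spectral measure of $1/\varrho_{\rm z}$, multiplied by $\pi_{\rm z}(\varrho_{\rm z})$, is $\nu=\delta_1/\pi_{\rm z}(\varrho_{\rm z})+De_{\rm z}$. Write $e_{\rm ex}=e(h/\varrho_{\rm ex},\widetilde Q_{\rm ex})$. Formula (2) and the spectral theorem give
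$$\frac{1+\mathrm{IF}(h,Q)}2\le\pi(h^2/\varrho_{\rm ex})\iint\frac{e_{\rm ex}(d\omega)\,\nu(d\lambda)}{1-\omega\lambda},$$
with equality if $Q=Q^*$.

Set $T=1/(1-\omega)$, which has mean $(1+J)/2$ under $e_{\rm ex}$. For $\lambda\in[0,1]$, the integrand
$$\frac1{1-\omega\lambda}=\frac T{\lambda+(1-\lambda)T}$$
is concave in $T>0$. Jensen's inequality and (4) yield (6). In the example of Section 4.1, $Q=Q^*$ and $e_{\rm ex}$ is a point mass, so both steps are equalities.

For (7), the spectral theorem gives
$$R(0)=\int\frac{2\,\nu(d\lambda)}{1+\lambda}=\sup_f\frac{\left[\iint\{f(z)+f(w)\}\,\pi_{\rm z}(dz)\pi_{\rm z}(dw)\right]^2}{\iint\{f(z)+f(w)\}^2\max(e^z,e^w)^{-1}\,\pi_{\rm z}(dz)\pi_{\rm z}(dw)}.$$
This is at most $R_{\rm S}$ by the Cauchy–Schwarz inequality. ∎

### Proof of Theorem 2

*Step 1: standardized coordinates.* Put $s=\log\sigma^2$ and $\sigma_s(\theta)=\sigma v(\theta)^{1/2}$. Write $V(s)=\{1+\mathrm{IF}(\sigma)\}/2$ and $V_{\rm ex}=(1+I)/2$. Replace $z$ by $y=z/\sigma_s(\theta)$. Under the invariant law $\bar\pi_s$, the variable $y$ given $\theta$ is normal with mean $\sigma_s(\theta)/2$ and variance one.

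In (2) we use bounded measurable functions $f(\theta,y)$ that are smooth in $y$, with each derivative bounded. These are dense in every $L^2(\bar\pi_s)$.

Fix a pair $(\theta,\vartheta)$ for which
$$G=\{\pi(\theta)q(\theta,\vartheta)\pi(\vartheta)q(\vartheta,\theta)\}^{1/2}>0;$$
other pairs contribute nothing to (1). Put $\ell=\log r_{\rm ex}(\theta,\vartheta)$ and
$$m=\tfrac12\big(\sigma_s(\theta),\sigma_s(\vartheta)\big),\qquad n=\tfrac12\big(-\sigma_s(\theta),\sigma_s(\vartheta)\big),\qquad t=|m|=|n|\le\sigma/\sqrt2 .$$
In formulae for a pair, $y=(y_1,y_2)$ collects the two standardized errors. Since $\min(A,B)=(AB)^{1/2}e^{-|\log(B/A)|/2}$, the density (1) becomes
$$c_s(y)=G\exp\{-t^2/2-|n\cdot y+\ell/2|\}\,\varphi(y_1)\varphi(y_2).$$
With $S=\mathrm{sgn}(n\cdot y+\ell/2)$, we have almost everywhere
$$\partial_sc_s=-\tfrac12(t^2+Sn\cdot y)c_s,\qquad \nabla c_s=-(y+Sn)c_s.\tag{9}$$

Fix a level $s_0$ and a test function $f$. We shall construct families $f_s$ with $f_{s_0}=f$. For each family, define
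$$F=f_s(\theta,y_1)-f_s(\vartheta,y_2),\qquad H(s)=\int c_sF^2\,dy,$$
$$\mathcal E(s)=\frac12\iint H(s)\,d\theta\,d\vartheta,\qquad M(s)=\bar\pi_s(hf_s).$$
Thus $\mathcal E(s)$ is the Dirichlet form of $f_s$ at level $s$. In each construction, $f_s$ and its $y$-derivatives are uniformly bounded, and $\partial_sf_s$ grows at most linearly in $y$. Since $\iint G\,d\theta\,d\vartheta\le1$, this justifies the differentiations under the integral sign and the integrations by parts below.

Let $\langle\cdot\rangle$ denote integration against $\varphi(y_1)\varphi(y_2)$. Put $U=F\exp(-|n\cdot y+\ell/2|/2)$ and $G_s=Ge^{-t^2/2}$, so that $H=G_s\langle U^2\rangle$. Integration by parts, using (9), gives
$$\int c_sF(\nabla^2F-y\cdot\nabla F)=-\int c_s(|\nabla F|^2-SF\,n\cdot\nabla F)=G_s\langle t^2U^2/4-|\nabla U|^2\rangle,\tag{10}$$
$$2\int c_sF\,m\cdot\nabla F=G_s\langle(m\cdot y+Sm\cdot n)U^2\rangle.\tag{11}$$

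The function $U$ is bounded and Lipschitz. The logarithmic Sobolev inequality of Gross (1975) states that $\mathrm{Ent}(U^2)\le2\langle|\nabla U|^2\rangle$, where $\mathrm{Ent}(U^2)=\langle U^2\log(U^2/\langle U^2\rangle)\rangle$. For any $W$ of at most linear growth, the entropy inequality gives $\langle2WU^2\rangle\le\mathrm{Ent}(U^2)+\langle U^2\rangle\log\langle e^{2W}\rangle$. Therefore
$$\langle WU^2-|\nabla U|^2\rangle\le\tfrac12\langle U^2\rangle\log\langle e^{2W}\rangle.\tag{12}$$

*Step 2: part (i).* With $\alpha=e^{-|s-s_0|/2}$, set
$$f_s(\theta,y)=\mathrm E f\big[\theta,\ \sigma_{s_0}(\theta)/2+\alpha\{y-\sigma_s(\theta)/2\}+(1-\alpha^2)^{1/2}\xi\big].\tag{13}$$
This is a conditional expectation under the Brownian version of the martingale coupling used by Andrieu and Vihola (2016). It preserves conditional means given $\theta$, so $M(s)$ is constant.

For $s<s_0$, differentiating (13) gives
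$$-\partial_sF=\tfrac12(\nabla^2F-y\cdot\nabla F)+m\cdot\nabla F .$$
By (9)–(11),
$$-H'=G_s\langle(3t^2/4+W)U^2-|\nabla U|^2\rangle,\qquad W=\tfrac12Sn\cdot y+m\cdot y+Sm\cdot n .$$
Now $2W\le|n\cdot(y-2m)|+2m\cdot y+4|m\cdot n|$. Shifting the Gaussian measure by $2m$, we obtain
$$\langle e^{2W}\rangle\le e^{2t^2+4|m\cdot n|}\,\mathrm Ee^{t|\xi|}=2\Phi(t)\,e^{5t^2/2+4|m\cdot n|}.$$
Also $2t^2+2|m\cdot n|=\max\{\sigma_s(\theta)^2,\sigma_s(\vartheta)^2\}\le\sigma^2$. Hence (12) yields
$$-H'\le\big[2t^2+2|m\cdot n|+\tfrac12\log\{2\Phi(t)\}\big]H\le\psi_1(\sigma)H .$$

It follows that $\mathcal E(s)\le C\mathcal E(s_0)$, where $C=\exp\int_s^{s_0}\psi_1(e^{r/2})\,dr$. By (2),
$$2M(s_0)-\mathcal E(s_0)\le2M(s)-\mathcal E(s)/C\le CV(s).$$
Taking the supremum over $f$ gives
$$V(s_0)\le V(s)\exp\int_s^{s_0}\psi_1(e^{r/2})\,dr .\tag{14}$$

As $s\to-\infty$, the function $f_s$ converges boundedly to a function of $\theta$ alone, and $\mathcal E(s)$ converges to the Dirichlet form of that function under $Q_{\rm ex}$. Thus (14) also holds for $s=-\infty$, with $V(-\infty)=V_{\rm ex}$. The integral is then finite, because $\log\{2\Phi(\sigma/\sqrt2)\}\le2\Phi(\sigma/\sqrt2)-1\le c_0\sigma$ implies
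$$\psi_1(\sigma)\le\sigma^2+c_0\sigma/2 .\tag{15}$$
So $V$ is finite everywhere.

*Step 3: part (iii).* Use (13) for $s>s_0$. Now $\partial_sF=\frac12(\nabla^2F-y\cdot\nabla F)$. Equations (9), (10) and (12) give
$$-H'=G_s\langle(t^2/4+Sn\cdot y/2)U^2+|\nabla U|^2\rangle\ge\big\{t^2/4-\tfrac12\log\langle e^{-Sn\cdot y}\rangle\big\}H .$$
Put $\eta=|\ell|/(2t)$. Integrating over the two half-planes $S=\pm1$ gives
$$\langle e^{-Sn\cdot y}\rangle=e^{t^2/2}P,\qquad P=\Phi(\eta-t)+\Phi(-\eta-t).$$
Hence $-H'\ge-\frac12H\log P$.

We always have $P\le1$. Moreover, $P$ increases in $\eta\ge0$ for fixed $t$, and decreases in $t$ for fixed $\eta$. Under the conditions of (iii), $|\ell|\le L$ and $t\ge\sigma(v_0/2)^{1/2}$, so $-\frac12\log P\ge\psi_3(\sigma\sqrt{v_0},L)$. The argument leading to (14) now gives
$$V(s)\ge V(s_0)\exp\int_{s_0}^s\psi_3(e^{r/2}\sqrt{v_0},L)\,dr .$$
Without those conditions it gives $V(s)\ge V(s_0)$. Together with (14), this proves monotonicity, the local Lipschitz property, and parts (i) and (iii).

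*Step 4: part (ii).* Here $v\equiv1$ and $t=\sigma/\sqrt2$. We use a different semigroup, which changes the Dirichlet form more slowly but does not preserve $M$. Let $\beta$, $\psi_\infty$ and $\varepsilon$ take their values at $s_0$. Fix $x>0$ and put
$$b=x/2+(1+x)\beta,\qquad a=x/4+b/2 .$$
For $s\le s_0$, define
$$f_s(\theta,y)=\mathrm Ef\big[\theta,\ e^{-b(s_0-s)}y+\{(a/b)(1-e^{-2b(s_0-s)})\}^{1/2}\xi\big],$$
so that $-\partial_sf_s=a\,\partial_y^2f_s-by\,\partial_yf_s$.

Rotate to $u=(y_2-y_1)/\sqrt2$ and $p=(y_1+y_2)/\sqrt2$, so that $n\cdot y=tu$. Since $F$ is a function of $y_1$ minus a function of $y_2$, we have $F_{uu}=F_{pp}$. We may therefore divide the second-order term unequally between the two directions:
$$-\partial_sF=\tfrac x2F_{uu}-buF_u+b(F_{pp}-pF_p).$$
Integration by parts gives
$$\begin{aligned}
2b\int c_sF(F_{pp}-pF_p)&=-2b\int c_sF_p^2,\\
-2b\int c_suFF_u&=b\int c_s(1-u^2-tSu)F^2,\\
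x\int c_sFF_{uu}&\le\frac x2\int c_s\{(u+tS)^2-1\}F^2-x\int c_sF_u^2 .
\end{aligned}$$
The last line holds because the distribution $\partial_u^2c_s$ equals $\{(u+tS)^2-1\}c_s$ minus a positive measure on the line $tu+\ell/2=0$. Adding the contribution of $\partial_sc_s$ from (9), and using $2b\ge x$, we find
$$-H'\le(1+x)\int c_s\big\{t^2/2+\beta(1-u^2)+(\tfrac12-\beta)tSu\big\}F^2-x\int c_s|\nabla F|^2 .$$

The expression in braces is at most $t^2/2+\beta+(\frac12-\beta)^2t^2/(4\beta)$. This bound increases with $t$ and equals $\psi_\infty$ at $s_0$. Put $k=(1+x)\psi_\infty$ and integrate over $(\theta,\vartheta)$ to get
$$-\mathcal E'\le k\mathcal E-x\Gamma,\qquad \Gamma(s)=\bar\pi_s\{\varrho_Q\,(\partial_yf_s)^2\}.\tag{16}$$
Here $\varrho_Q$ is the mean acceptance probability of $Q$ from the current state, and $\varrho_Q\ge\varrho_{\rm ex}\varrho_{\rm z}$.

Next, $M(s)=\int\pi(d\theta)h(\theta)\,\mathrm Ef_s(\theta,\sigma/2+\xi)$. Gaussian integration by parts gives
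$$M'=\int\pi(d\theta)h(\theta)\,\mathrm E\big[\{\sigma/4+b(\sigma/2+\xi)-a\xi\}\,\partial_yf_s(\theta,\sigma/2+\xi)\big].$$
The factor in braces equals $(1+x)\zeta$, where $\zeta=\sigma/4+\beta(\sigma+\xi)/2$. By (5), with $z=\sigma^2/2+\sigma\xi$,
$$\mathrm E\{\zeta^2/\varrho_{\rm z}(z)\}\le\mathrm E\{\zeta^2(e^z+e^{\sigma^2})\}=\frac{e^{\sigma^2}}{16}\big\{\sigma^2(1+4\beta)^2+\sigma^2(1+2\beta)^2+8\beta^2\big\}.$$
The right side increases with $\sigma$. At $s_0$, where $8\beta^2=\sigma^2(\frac14-\beta^2)$, it equals $\varepsilon(1+J)/2$. The Cauchy–Schwarz inequality and (4) therefore give
$$|M'|\le(1+x)\big\{\pi(h^2/\varrho_{\rm ex})\,\tfrac12\varepsilon(1+J)\,\Gamma\big\}^{1/2}=(1+x)(\varepsilon V_{\rm ex}\Gamma)^{1/2}.\tag{17}$$

Let $w(s)=e^{-k(s_0-s)}$. By (16) and (17),
$$(2M-w\mathcal E)'\le2(1+x)(\varepsilon V_{\rm ex}\Gamma)^{1/2}-wx\Gamma\le\frac{(1+x)^2\varepsilon V_{\rm ex}}{wx}.$$
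Integrate over $[s_0-\delta,s_0]$, apply (2) at the lower endpoint, and take the supremum over $f$. Since $V_{\rm ex}\le V(s_0-\delta)$ by (3),
$$V(s_0)\le e^{k\delta}\,V(s_0-\delta)\,\{1+\delta(1+x)^2\varepsilon/x\}.$$
Wherever $V$ is differentiable, letting $\delta\to0$ gives $\kappa\le(1+x)\psi_\infty+(1+x)^2\varepsilon/x$. The choice $x=\{\varepsilon/(\varepsilon+\psi_\infty)\}^{1/2}$ makes the right side equal to $\psi_2$. ∎

### Proof of Corollary 2

For almost every $\sigma$,
$$\frac{d\log\mathrm{CT}}{d\log\sigma^2}=\kappa(\sigma)\left\{1+\frac1{\mathrm{IF}(\sigma)}\right\}-1 .$$
By (3) and Theorem 2(i)–(ii), this is negative for $\sigma<\sigma_-$. It is positive wherever $\kappa\ge1$.

If $\sigma\ge2.12+\sqrt L$, then $\sigma-L/\sigma\ge2.12$, so
$$\psi_3(\sigma,L)\ge-\tfrac12\log\{2\Phi(-2.12/\sqrt2)\}>1 .$$
Applying this with $\sigma\sqrt{v_0}$ in place of $\sigma$ proves the second claim. The last claim follows by continuity. ∎

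### Proof of Proposition 1

(i) In Section 4.2, let $\ell\to-\infty$. Then
$$e^{-\ell}\varrho(z)=e^{\ell}\varrho_{\rm z}(z)+(1-\gamma)\int g(w)\min(e^{-\ell},e^{w-z})\,dw\longrightarrow e^{-z},$$
and $e^{-\ell}\varrho\ge\varrho_{\rm z}/2$. By (8) and dominated convergence, $e^\ell\{1+\mathrm{IF}(\sigma)\}/2\to e^{\sigma^2}$, while $e^\ell(1+I)/2\to1$.

(ii) In Section 4.1, let $I=J\to\infty$. Equality in (6) gives $\mathrm{IF}(\sigma)/I\to1/\pi_{\rm z}(\varrho_{\rm z})$, and $\pi_{\rm z}(\varrho_{\rm z})=2\Phi(-\sigma/\sqrt2)$ by Corollary 3 of Doucet et al. (2015). The growth rate $t\varphi(t)/\{2\Phi(-t)\}$ of this limit increases with $t=\sigma/\sqrt2$, and exceeds one at $\sigma=1.69$.

(iii) In Section 4.2, take $\ell=L\to\infty$, so that $I=1$ by (8). Put $\sigma_L=L^{1/2}-L^{1/4}$ and $d_L=L/\sigma_L-\sigma_L$, which tends to infinity. At level $\sigma_L$, with $z=\sigma_L^2/2+\sigma_L\xi$,
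$$\varrho_{\rm z}(z-L)\ge\int_{z-L}^\infty g(w)\,dw=\Phi(d_L-\xi).$$
The expectation $\mathrm E\{1/\Phi(d-\xi)\}$ is finite for $d>0$ and decreases to one as $d\to\infty$. Hence $\mathrm{IF}(\sigma_L)\to1$, by (3) and (8).

Since $\mathrm{IF}(\sigma)\ge1$ for all $\sigma$, we have
$$\mathrm{CT}(\sigma)/\mathrm{CT}(\sigma_L)\ge\sigma_L^2/\{\sigma^2\,\mathrm{IF}(\sigma_L)\}.$$
This diverges for fixed $\sigma$. It also shows that $\sigma_{\rm opt}^2\ge\sigma_L^2/\mathrm{IF}(\sigma_L)\sim L$. Corollary 2 supplies the matching upper bound. ∎

### Proof of Corollary 1

The inequality follows from (14) and (15). In Proposition 1(i), the ratio tends to $\exp(\sigma'^2-\sigma^2)$. Taking $\sigma'$ large shows that the first coefficient cannot be reduced.

In Section 4.1 with $\sigma=0$, the ratio equals $R(J)$, and
$$R(J)\ge\frac1{2\Phi(-\sigma'/\sqrt2)}=1+c_0\sigma'+O(\sigma'^2).$$
Taking $\sigma'$ small shows that $c_0$ cannot be reduced. ∎
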